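\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eop}{\nobreak\ \hfill $\Box$ \medbreak}
\newcommand{\pf}{\noindent{\sl Proof.} }
\DeclareMathOperator{\tr}{tr}
\def\F{\mathbb{F}}

\title{Jones Pairs of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the spin models and four-weight spin models of odd order whose
weights are roots of unity. Every such model comes from a quadratic form on a
finite Abelian group. In particular, its Nomura algebra is the Bose-Mesner
algebra of an Abelian group scheme, and its link invariant is a Gauss sum. We
assume nothing about the automorphisms of the model, the number of its weights
or its association scheme, and we need only one of the two braid relations of a
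Jones pair.

The main tool is a family of matrices, built from the pair, that commute with
their own diagonals. The same tool applies in even order. We show that a
primitive symmetric spin model of order $2^m>2$, whose weights are fourth roots
of unity or sixth roots of unity, is a multiple of a real Hadamard matrix.
\end{abstract}

\section{Introduction}

We begin by stating the results, and then compare them with earlier
classifications of spin models.

\subsection{Overview}

Write $M\circ N$ for the Schur (entrywise) product, $M^{(-)}$ for the entrywise
inverse, and $M^{(2)}$ for $M\circ M$. An $n\times n$ matrix $M$ is
{\sl type II} if $MM^{(-)T}=nI$.

Let $A$ and $B$ be invertible $n\times n$ complex matrices with no zero
entries. Denote the $j$-th column of $B$ by $b_j$, and the diagonal matrix with
diagonal $b_j$ by $D_j$. Following Chan, Godsil and Munemasa \cite{Chan,CGM},
we call $(A,B)$ an {\sl invertible one-sided Jones pair} of {\sl order} $n$ if
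\begin{equation}
\label{braid}
AD_jA=D_jAD_j \quad\text{for all } j.
\end{equation}
If $(A,B^T)$ is also such a pair, then $(A,B)$ is an {\sl invertible Jones
pair}. These are equivalent to the four-weight spin models of Bannai and
Bannai \cite{BB}. A matrix $W$ is a {\sl spin model} with loop variable
$d=\pm\sqrt n$ precisely when $(d^{-1}W,W^{(-)T})$ is an invertible Jones pair.
(See \cite[Theorems~4.6.1 and 5.1.3]{Chan}.)

We say that $(A,B)$ has {\sl Butson type} if the ratio of any two entries of
$B$ is a root of unity. Since (\ref{braid}) makes $A$ similar to every $D_j$,
this means that some power of $A$ is a scalar matrix. So every Jones pair whose
braid group representations have finite image is of Butson type. The pairs
{\sl gauge equivalent} to $(A,B)$ are the pairs $(cD^{-1}AD,\,cBP)$, where
$c\ne0$, $D$ is an invertible diagonal matrix and $P$ is a permutation matrix.

A {\sl non-degenerate quadratic form} on a finite Abelian group $G$ is a
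function $q:G\to\mathbb{C}^*$ such that $q(-x)=q(x)$ and
\[
\beta(x,y)=\frac{q(x+y)}{q(x)q(y)}
\]
is a non-degenerate bicharacter. With $n=|G|$ and $\gamma=\sum_x q(x)$, it gives
the {\sl Gaussian pair}
\[
(A_q)_{x,y}=\frac{\gamma}{n\,q(x-y)},\qquad (B_q)_{x,y}=q(x-y).
\]
Our main result says that there is nothing else in odd order.

\begin{theorem}
\label{main}
Let $(A,B)$ be an invertible one-sided Jones pair of Butson type and order $n$.
Then the following are equivalent.
\begin{enumerate}[(a)]
\item $n$ is odd.
\item $B\circ B$ is invertible.
\item The index set can be made into an Abelian group of odd order, with a
non-degenerate quadratic form $q$, so that $(A,B)$ is gauge equivalent to
$(A_q,B_q)$.
\end{enumerate}
\end{theorem}

We obtain less in even order. Our result there,
Corollary~\ref{primitive}, determines the primitive symmetric spin models of
order $2^m$ with fourth or sixth roots of unity as weights, apart from those
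that are real Hadamard matrices. We do not classify the models of even order in
general, nor those that are not of Butson type.

\subsection{Spin Models and Association Schemes}

Jones \cite{Jones} introduced spin models in 1989 as a source of link
invariants. The Gaussian examples go back to Goldschmidt and Jones \cite{GJ},
and were extended to all finite Abelian groups by Kac and Wakimoto \cite{KW} and
by Bannai, Bannai and Jaeger \cite{BBJ}.

Jaeger \cite{J96} and Nomura \cite{Nomura} proved that a spin model always lies
in the Bose-Mesner algebra of an association scheme. The {\sl Nomura algebra}
$\mathcal{N}_B$ of a type-II matrix $B$ consists of the matrices having every
$b_j\circ b_k^{(-)}$ as an eigenvector. It is a Bose-Mesner algebra, and
$W\in\mathcal{N}_W$ when $W$ is a spin model \cite{JMN}. Jaeger asked which
schemes contain spin models, and Chan's thesis \cite{Chan} grew out of this
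question.

The published classifications known to us restrict either the size of the model
or its scheme. Bannai, Jaeger and Sali \cite{BJS} found the symmetric spin
models of order at most seven. Jaeger \cite{J92} treated strongly regular
graphs, and Nomura and Terwilliger \cite{NT} studied distance-regular graphs.
The closest results to ours are in \cite{BBJ} and in the work of Bannai and
Munemasa \cite{BM}. They start from an Abelian group scheme and determine the
spin models given by its modular invariance equations. In Theorem~\ref{main} the
group is part of the conclusion. More recently, Galindo and Rowell \cite{GR}
have proposed a classification of unitary Yang--Baxter operators in which
quadratic forms play a similar role.

\subsection{Directory}

Section~\ref{pairs} collects the facts about Jones pairs that we use.
Section~\ref{diagonal} proves the Diagonal Lemma, which holds for arbitrary
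weights. In Section~\ref{roots} we show that certain traces are algebraic
integers. Sections~\ref{squares} and \ref{odd} combine these results to prove
Theorem~\ref{main}, and Section~\ref{spin} gives its consequences for spin
models. Section~\ref{even} treats even order, and Section~\ref{open} lists what
remains open.

\section{Jones Pairs}
\label{pairs}

The following lemma contains everything we need from the theory of one-sided
Jones pairs. See \cite[Lemmas~4.2.1, 4.2.2 and 4.7.3, Theorem~4.4.1 and
Corollary~4.7.2]{Chan} or \cite{CGM}. For four-weight spin models, parts (b) and
(c) are due to Jaeger \cite{J00}.

\begin{lemma}
\label{known}
Let $(A,B)$ be an invertible one-sided Jones pair.
\begin{enumerate}[(a)]
\item Both $A$ and $B$ are type II. All diagonal entries of $A$ have the same
value $a$, and each column of $B$ sums to $\tr(A)=na$.
\item Every pair gauge equivalent to $(A,B)$ is an invertible one-sided Jones
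pair. For some invertible diagonal $D$, the matrix $D^{-1}AD$ is symmetric.
\item If $(C,B)$ is also an invertible one-sided Jones pair, then $C=D^{-1}AD$
for some invertible diagonal $D$.
\end{enumerate}
\end{lemma}

We include the standard verification of the Gaussian examples.

\begin{lemma}
\label{gauss}
If $q$ is a non-degenerate quadratic form, then $(A_q,B_q)$ is an invertible
Jones pair.
\end{lemma}
\pf
The values of $q$ are roots of unity, because $q(x)^2=\beta(x,x)$. From
$q(x-y)=q(x)q(y)/\beta(x,y)$ we see that $B_q$ is type II, and hence
$|\gamma|^2=n$. Both matrices are symmetric and invariant under translation, so
it suffices to check (\ref{braid}) for $j=0$. This follows from
\[
\sum_z\frac{q(z)}{q(x-z)q(z-y)}
=\sum_z\frac{\beta(x,y)}{q(z-x-y)}
=\overline{\gamma}\,\frac{q(x)q(y)}{q(x-y)}.
\]
\eop

\section{The Diagonal Lemma}
\label{diagonal}

From here through Section~\ref{odd}, $(A,B)$ is an invertible one-sided Jones
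pair with $A$ symmetric. By Lemma~\ref{known}(b), this loses no generality. We
study the matrices
\[
M_{jk}=AD_jD_kA.
\]
The braid relation can be rearranged as
\begin{equation}
\label{rearr}
AD_j^{-1}A^{-1}=D_j^{-1}A^{-1}D_j,\qquad
D_jA^{-1}D_j^{-1}=A^{-1}D_j^{-1}A.
\end{equation}
Multiplying $D_jAD_j=AD_jA$ on the right by the second of these, taken with
index $k$, we obtain
\begin{equation}
\label{ratio}
D_j\,(AD_jD_kA^{-1})\,D_k^{-1}=AD_jD_k^{-1}A.
\end{equation}

\begin{lemma}
\label{commute}
We have $M_{jk}D_j=D_kM_{jk}$ and $M_{jk}D_k=D_jM_{jk}$. For every $l$, the
matrix $D_lM_{jk}D_l$ commutes with $A$ and with $D_jD_k$. Moreover,
\begin{equation}
\label{square}
D_jM_{jk}D_j=M_{jk}D_jD_k=(AD_jD_k)^2.
\end{equation}
\end{lemma}
\pf
Using (\ref{braid}) twice,
\[
M_{jk}D_j=AD_k(D_jAD_j)=(AD_kA)D_jA=D_kM_{jk}.
\]
Exchanging $j$ and $k$ gives the second relation. These imply (\ref{square}),
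and they imply that $M_{jk}$ and $D_lM_{jk}D_l$ commute with $D_jD_k$. Finally,
\[
D_lM_{jk}D_lA=D_lAD_jD_k(D_lAD_l)=(D_lAD_l)D_jD_kAD_l=AD_lM_{jk}D_l.
\]
\eop

The next lemma is an operator form of the identity
$\Theta_A(A\circ A^T)=n^{-1}BB^T$ in \cite[Section~4.5]{Chan}. We give a direct
proof.

\begin{lemma}
\label{average}
For every diagonal matrix $\Phi$,
\[
A\,\bigl((A\Phi A)\circ I\bigr)\,A^{-1}
=\frac1n\sum_l D_l\,(A\Phi A^{-1})\,D_l.
\]
\end{lemma}
\pf
Since $B$ is type II, we have $M\circ I=n^{-1}\sum_l D_lMD_l^{-1}$ for every
matrix $M$. By (\ref{braid}) and (\ref{rearr}),
\[
(AD_lA)\,\Phi\,(AD_l^{-1}A^{-1})
=(D_lAD_l)\,\Phi\,(D_l^{-1}A^{-1}D_l)=D_lA\Phi A^{-1}D_l.
\]
Now average over $l$.
\eop

We call the following result the {\sl Diagonal Lemma}. It splits $M_{jk}$ into
blocks with constant diagonal, and both of our classification results depend on
it.

\begin{lemma}
\label{diag}
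The matrix $M_{jk}$ commutes with $M_{jk}\circ I$.
\end{lemma}
\pf
Let $F=M_{jk}\circ I$. Lemma~\ref{average} with $\Phi=D_jD_k$, followed by
(\ref{ratio}), gives
\[
D_jAFA^{-1}D_k^{-1}=\frac1n\sum_l D_l\,(AD_jD_k^{-1}A)\,D_l.
\]
The right-hand side is symmetric. Therefore
\[
D_jAFA^{-1}D_k^{-1}=D_k^{-1}A^{-1}FAD_j.
\]
Multiplying on the left by $AD_k$ and on the right by $D_kA$, we get
$M_{jk}F=FM_{jk}$.
\eop

\section{Roots of Unity}
\label{roots}

From now on $(A,B)$ also has Butson type. After scaling the pair, we may assume
that the entries of $B$ are powers of a root of unity $\zeta$. Let
$\F=\mathbb{Q}(\zeta)$. Then $BB^*=B^*B=nI$ and $a\in\F$. Since $A$ is type II,
$\tr(A^{-1})=a^{-1}$. Since the eigenvalues of $A$ are roots of unity, this
trace also equals $n\overline a$. Hence
\begin{equation}
\label{abs}
|a|^2=n^{-1}.
\end{equation}

A matrix is {\sl quasi-unipotent} if all its eigenvalues are roots of unity. Its
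trace on any invariant subspace is then an algebraic integer. A product of
commuting quasi-unipotent matrices is quasi-unipotent. The next lemma is the
determinant argument used to prove Vafa's theorem; see \cite{Etingof}.

\begin{lemma}
\label{vafa}
Suppose $X$ and $Y$ are quasi-unipotent and, for some $m\ge1$, the matrix
$(XY)^m$ commutes with $X$ and $Y$. Then $XY$ is quasi-unipotent.
\end{lemma}
\pf
Let $U$ be an eigenspace of $(XY)^m$, with eigenvalue $z$. It is invariant under
$X$ and $Y$, and $z^{\dim U}=\bigl(\det(X|_U)\det(Y|_U)\bigr)^m$ is a root of
unity.
\eop

The central elements in the following proof come from the Artin groups of types
$A_2$, $A_3$ and $D_4$.

\begin{lemma}
\label{qu}
For all $j$, $k$ and $l$, the matrices
\[
AD_j,\qquad AD_jD_k,\qquad M_{jk},\qquad M_{jk}D_l,\qquad M_{jk}D_l^2
\]
are quasi-unipotent.
\end{lemma}
\pf
Conjugation by $AD_jA$ exchanges $A$ and $D_j$, so $(AD_j)^3=(AD_jA)^2$ commutes
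with both. By Lemma~\ref{commute}, the matrix $(AD_jD_k)^2$ commutes with $A$
and $D_jD_k$. Thus Lemma~\ref{vafa} applies to $AD_j$ and to $AD_jD_k$. By
(\ref{square}), the matrix $M=M_{jk}$ is the product of the commuting
quasi-unipotent matrices $(AD_jD_k)^2$ and $(D_jD_k)^{-1}$.

Lemma~\ref{commute} also shows that $D_lMD_l$ commutes with $M$. Hence
$(MD_l)^2=(D_lM)^2$, and this matrix commutes with $M$ and $D_l$. So $MD_l$ is
quasi-unipotent by Lemma~\ref{vafa}. Lastly, $MD_l^2$ is similar to
$D_lMD_l=M^{-1}(MD_l)^2$, which is again a product of commuting quasi-unipotent
matrices.
\eop

We also use Burnside's device of averaging over Galois conjugates; compare
\cite[Chapter~3]{Isaacs}.

\begin{lemma}
\label{mean}
Suppose $\alpha_1,\ldots,\alpha_m$ are non-zero algebraic integers in $\F$ with
$\sum_i|\alpha_i|^2=n$. If $m\ge n$, then $m=n$ and $|\alpha_i|=1$ for all $i$.
\end{lemma}
\pf
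Complex conjugation commutes with the automorphisms of $\F$, so all conjugates
of $|\alpha_i|^2$ are positive. Their product is a positive integer. Therefore
their mean is at least one, with equality only if $|\alpha_i|=1$. The $m$ means
sum to $n$.
\eop

\section{Schur Squares}
\label{squares}

In this section we show that (a) implies (b) in Theorem~\ref{main}, and that (b)
forces $B^{(2)}$ to be type II. Let
\[
Q=A\circ A.
\]
If $\Phi$ is a diagonal matrix with diagonal $\phi$, then $A\Phi A$ has diagonal
$Q\phi$. Since $A$ is type II, every diagonal entry of $A\Phi A^{-1}$ equals
$n^{-1}\tr(\Phi)$. So the diagonals of (\ref{braid}) and (\ref{ratio}) give
\begin{align}
Qb_j&=a\,b_j^{(2)},\label{Q1}\\
Q\,(b_j\circ b_k^{(-)})&=n^{-1}\tr(D_jD_k)\,(b_j\circ b_k^{(-)}).\label{Q2}
\end{align}
In particular $Q=aB^{(2)}B^{-1}$, and the entries of $Q$ lie in $\F$.

\begin{lemma}
\label{mod2}
If $n$ is odd, then $B^{(2)}$ is invertible.
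\end{lemma}
\pf
Squaring is an endomorphism of the ring $\mathbb{Z}[\zeta]/(2)$, so
$\det B^{(2)}=(\det B)^2$ in this ring. Since
$\det B\cdot\overline{\det B}=n^n$ is odd, $\det B$ is a unit there.
\eop

\begin{theorem}
\label{typeII}
If $B^{(2)}$ is invertible, then $a^{-1}Q$ is unitary, $B^{(2)}$ is type II, and
$\tr(AD_jD_k)$ is an algebraic unit for all $j$ and $k$.
\end{theorem}
\pf
Fix $k$ and let
\[
\alpha_j=\tr(AD_jD_k)=a\tr(D_jD_k)=a\,(B^Tb_k)_j.
\]
These numbers lie in $\F$, and they are algebraic integers by Lemma~\ref{qu}.
They are non-zero by (\ref{Q2}), because $Q$ is invertible. By (\ref{abs}),
\[
\sum_j|\alpha_j|^2=n^{-1}\|B^Tb_k\|^2=n.
\]
Lemma~\ref{mean} now gives $\alpha_j\overline{\alpha_j}=1$, so $\alpha_j$ is a
unit.

The vectors $b_j\circ b_k^{(-)}$ are the columns of $D_k^{-1}B$, and hence form
an orthogonal basis. By (\ref{Q2}), they are eigenvectors of $a^{-1}Q$ with
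eigenvalues $\alpha_j/(na^2)$ of modulus one. Thus $a^{-1}Q$ is unitary. It
follows that $B^{(2)}=a^{-1}QB$ satisfies $B^{(2)}B^{(2)*}=nI$. As its entries
have modulus one, it is type II.
\eop

\section{Odd Order}
\label{odd}

We now assume that $B^{(2)}$ is invertible and construct the group. The main
step is to show that $M_{jk}$ has just one non-zero diagonal entry. We need the
following counting argument twice.

\begin{lemma}
\label{single}
Let $M$ be an $n\times n$ matrix whose diagonal $v$ lies in $\F^n$ and has norm
one. Suppose $M$ commutes with $M\circ I$ and with a diagonal matrix $T$. Let
$P_1,\ldots,P_n$ be diagonal matrices whose diagonals are the columns of a
type-II matrix with roots of unity in $\F$ as entries. Assume that
\begin{enumerate}[(a)]
\item for every $l$, the matrix $MP_l$ is quasi-unipotent and $\tr(MP_l)\ne0$;
\item for some $r$, the diagonals of $P_r$ and $T$ agree on the support of $v$.
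\end{enumerate}
Then $v$ has exactly one non-zero entry.
\end{lemma}
\pf
Partition the support of $v$ into the maximal sets $\Omega$ on which both $v$
and the diagonal of $T$ are constant. Write $v_\Omega$ for the value of $v$ on
$\Omega$. The vectors supported on $\Omega$ form a common eigenspace of
$M\circ I$ and $T$, so this space is invariant under $M$ and under each $P_l$.
The trace of $MP_l$ on it is
\[
t_{\Omega,l}=v_\Omega\sum_{x\in\Omega}(P_l)_{x,x}.
\]
By (a), this is an algebraic integer in $\F$. The rows of the type-II matrix are
orthogonal, and therefore
\[
\sum_\Omega\sum_l|t_{\Omega,l}|^2=n\sum_\Omega|\Omega|\,|v_\Omega|^2=n.
\]
For each $l$ we have $\sum_\Omega t_{\Omega,l}=\tr(MP_l)\ne0$, so some
$t_{\Omega,l}$ is non-zero. By Lemma~\ref{mean}, there is exactly one non-zero
$t_{\Omega,l}$ for each $l$, and it has modulus one.

By (b), the diagonal of $P_r$ is constant on each $\Omega$. Hence
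$|t_{\Omega,r}|=|\Omega|\,|v_\Omega|\ne0$ for every $\Omega$. So the partition
has only one part, and
\[
|\Omega|\,|v_\Omega|=1=|\Omega|\,|v_\Omega|^2.
\]
This gives $|\Omega|=1$.
\eop

\begin{theorem}
\label{midpoint}
For all $j$ and $k$, the vector $Q(b_j\circ b_k)$ has exactly one non-zero
entry.
\end{theorem}
\pf
This vector is the diagonal of $M_{jk}$. It lies in $\F^n$, and it has norm one
by (\ref{abs}) and Theorem~\ref{typeII}. By Lemmas~\ref{commute} and \ref{diag},
the matrix $M_{jk}$ commutes with $T=D_jD_k$ and with $M_{jk}\circ I$. It
remains to choose the matrices $P_l$ in Lemma~\ref{single}.

Suppose first that $j=k$, and take $P_l=D_jD_l$. Their diagonals are the columns
of the type-II matrix $D_jB$, and $P_j=T$. The matrix $M_{jj}P_l$ is the product
of the commuting quasi-unipotent matrices $D_j$ and $M_{jj}D_l$. By
(\ref{square}),
\[
\tr(M_{jj}P_l)=\tr(AD_j^2AD_jD_l)=\tr(D_jM_{jl}D_j)=\tr\bigl((AD_jD_l)^2\bigr).
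\]
The eigenvalues of $AD_jD_l$ are algebraic integers, so this trace is congruent
to $\bigl(\tr(AD_jD_l)\bigr)^2$ modulo $2$. The latter is a unit by
Theorem~\ref{typeII}, and hence $\tr(M_{jj}P_l)\ne0$. Lemma~\ref{single} shows
that $M_{jj}$ has exactly one non-zero diagonal entry.

For general $j$ and $k$, take $P_l=D_l^2$. Their diagonals are the columns of
the type-II matrix $B^{(2)}$, and $M_{jk}P_l$ is quasi-unipotent by
Lemma~\ref{qu}. By the first case,
\[
\tr(M_{jk}P_l)=\tr(M_{ll}D_jD_k)\ne0.
\]
If $(M_{jk})_{x,x}\ne0$, then $M_{jk}D_j=D_kM_{jk}$ implies $B_{x,j}=B_{x,k}$.
So condition (b) holds with $r=j$, and Lemma~\ref{single} applies again.
\eop

\noindent{\sl Proof of Theorem~\ref{main}.}
Lemma~\ref{mod2} shows that (a) implies (b), and clearly (c) implies (a). Assume
(b). We write $u\sim u'$ when $u$ is a non-zero multiple of $u'$.

The matrix $QB^{(2)}$ is invertible and, by Theorem~\ref{midpoint}, it has one
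non-zero entry in each column. After permuting the columns of $B$, we may assume
that
\begin{equation}
\label{points}
Qb_l^{(2)}\sim e_l\quad\text{for all } l,
\end{equation}
where $e_l$ is the $l$-th standard basis vector. Since $Q$ is invertible,
Theorem~\ref{midpoint} now says that for all $j$ and $k$ there is an $l$ with
\begin{equation}
\label{closed}
b_j\circ b_k\sim b_l^{(2)}.
\end{equation}

Fix an index, call it $0$, and put $b=b_0$. Let $\chi_j$ be the multiple of
$b_j\circ b^{(-)}$ whose $0$-entry is one. The set $\Gamma$ of these vectors is
a basis of $\mathbb{C}^n$ containing the all-ones vector. By (\ref{closed}),
each $\chi_j\circ\chi_k$ equals some $\chi_l^{(2)}$. So $\Gamma\circ\Gamma$ has
at most $n$ elements, and it contains $\Gamma$. Thus $\Gamma$ is an Abelian
group under the Schur product. Each of its elements is a square, so $n$ is odd.

Each index $x$ gives a character $\chi\mapsto\chi(x)$ of $\Gamma$. These $n$
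characters are distinct because $\Gamma$ is a basis. We identify the index set
with the dual group $G$ of $\Gamma$ in this way. Then $0$ is the identity of
$G$, and $\Gamma$ is the set of characters of $G$. By (\ref{Q2}), every
character is an eigenvector of $Q$. Hence $Q$ commutes with the translations
$(S_yf)(x)=f(x-y)$.

It follows from (\ref{points}) that $QS_yb^{(2)}\sim e_y\sim Qb_y^{(2)}$, and so
$S_yb^{(2)}\sim b_y^{(2)}$. By (\ref{Q1}),
\[
QS_yb=a\,S_yb^{(2)}\sim a\,b_y^{(2)}=Qb_y.
\]
Thus $S_yb\sim b_y$. Both vectors have sum $na\ne0$, so they are equal. In other
words, $B_{x,y}=b(x-y)$.

Put $q=b/b(0)$. The definition of $\chi_{-y}$ now reads
\[
\frac{q(x+y)}{q(x)q(y)}=\chi_{-y}(x).
\]
The left-hand side is symmetric in $x$ and $y$, so it is a non-degenerate
bicharacter $\beta$. We still have to show that $q$ is even. The matrix $Q$ is
symmetric and commutes with translations, so $Q_{-x,-y}=Q_{x,y}$. As
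$Qb^{(2)}\sim e_0$, the function $q^2$ is even. Since $\beta(-x,-y)=\beta(x,y)$,
the function $q(x)/q(-x)$ is a character of $G$. Its square is trivial and $n$
is odd, so $q(-x)=q(x)$.

We have shown that $B=b(0)B_q$. By Lemmas~\ref{known}(c) and \ref{gauss}, there
is a diagonal matrix $D$ with $A=b(0)D^{-1}A_qD$.
\eop

\section{Spin Models and Their Schemes}
\label{spin}

We translate Theorem~\ref{main} into the language of spin models. For ordinary
spin models, which need not be symmetric, we get the matrix itself and not only
its gauge equivalence class.

\begin{corollary}
\label{twoweight}
Let $W$ be a spin model of odd order, and suppose the ratio of any two of its
entries is a root of unity. Then the index set can be made into an Abelian group
so that
\[
W_{x,y}=c\,\frac{\chi(x-y)}{q(x-y)}
\]
for a non-zero scalar $c$, a character $\chi$ and a non-degenerate quadratic
form $q$. If $W$ is symmetric, then $\chi$ is trivial.
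\end{corollary}
\pf
Apply Theorem~\ref{main} to $(d^{-1}W,W^{(-)T})$. We get a form $q$, a nowhere
zero function $f$, a permutation $\pi$ and scalars $c$ and $c'$ with
\[
W_{y,x}=\frac{c\,f(y)}{f(x)\,q(x-y)}=\frac{c'}{q(x-\pi(y))}.
\]
Taking $y=0$, we see that $f$ is a multiple of $q(x-\pi(0))/q(x)$, and hence of
a character $\chi$. If $W$ is symmetric then $\chi^2$ is trivial, and so is
$\chi$.
\eop

\begin{corollary}
\label{oddweights}
Let $(A,B)$ be an invertible one-sided Jones pair in which the entries of $B$
are roots of unity of odd order. Then $n$ is odd and $(A,B)$ is gauge equivalent
to a Gaussian pair.
\end{corollary}
\pf
The matrix $B^{(2)}$ is a Galois conjugate of $B$, so it is invertible.
\eop

The next result settles which Nomura algebras occur for this class of models.

\begin{corollary}
\label{schemes}
A Bose-Mesner algebra on an odd number of points equals $\mathcal{N}_B$, for
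some invertible Jones pair $(A,B)$ of Butson type, if and only if it is the
Bose-Mesner algebra of an Abelian group scheme.
\end{corollary}
\pf
For $B=cB_qP$, the vectors $b_j\circ b_k^{(-)}$ are multiples of characters of
$G$, and every character occurs. So $\mathcal{N}_B$ is spanned by the
translations. Conversely, $e^{2\pi ix^2/m}$ is a non-degenerate quadratic form
on $\mathbb{Z}_m$ for odd $m$, and products of these cover all Abelian groups of
odd order.
\eop

Jaeger \cite{J00} proved that gauge equivalent four-weight spin models have the
same link invariant. So the invariant of any four-weight spin model of Butson
type and odd order is that of a Gaussian model. Up to normalization, its value
on a diagram with signed checkerboard graph $(V,E,\epsilon)$ is
\[
\sum_{s:V\to G}\ \prod_{uv\in E}q\bigl(s(u)-s(v)\bigr)^{\epsilon(uv)}.
\]
This is the Gauss sum of $q$ and the Goeritz matrix of the diagram. Hence no new
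link invariant can come from these models.

\section{Even Order}
\label{even}

The conclusion of Theorem~\ref{main} has no direct analogue in even order. The
circulant with first row $(1,\lambda,-1,\lambda)$, which is the model on the
square \cite{J92}, is a multiple of a spin model for every $\lambda\ne0$. It
gives infinitely many inequivalent pairs of Butson type and order four. However,
the Diagonal Lemma still yields information when $n$ is a power of two. We use
it as in Burnside's lemma on character degrees coprime to a class size; see
\cite[Chapter~3]{Isaacs} and, for braided categories, \cite[Lemma~7.1]{ENO}.

\begin{theorem}
\label{rows}
Let $W$ be a symmetric spin model of order $n=2^m\ge2$. Suppose the ratios
$W_{x,y}/W_{x,x}$ are all fourth roots of unity, or are all sixth roots of
unity. Then every row of $W^{(2)}$ is proportional to another row.
\end{theorem}
\pf
Rescale $W$ so that its diagonal entries are one. Then $(A,B)=(aW,W^{(-)})$ is
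an invertible Jones pair for some $a$, and Sections~\ref{diagonal} and
\ref{roots} apply to it. By Lemma~\ref{qu} and (\ref{abs}), the number
$na^2=\tr(AD_j)$ is an algebraic integer whose conjugates all have modulus one.

Fix $k$, and let $M=M_{kk}$ and $D=D_k$. The diagonal $v$ of $M$ is given by
\[
v_x=na^2\cdot\frac1n\sum_y\Bigl(\frac{W_{x,y}}{W_{k,y}}\Bigr)^2.
\]
Suppose no other row of $W^{(2)}$ is proportional to row $k$. Then $|v_k|=1$,
while for $x\ne k$ all conjugates of $v_x$ have modulus less than one. So
$\{k\}$ is a level set of $v$. As $n$ is even, $v$ has another level set
$\Omega$ of odd size.

By Lemma~\ref{diag}, the vectors supported on $\Omega$ form an $M$-invariant
subspace. The trace of $M$ on it is $|\Omega|v_\Omega$, which is an algebraic
integer by Lemma~\ref{qu}. So is $nv_\Omega$, and $n$ is coprime to $|\Omega|$.
Thus $v_\Omega$ is an algebraic integer whose conjugates have modulus less than
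one. Therefore $v_\Omega=0$.

If the weights are sixth roots of unity, this is a vanishing sum of $n$ cube
roots of unity. That is impossible, since $3$ does not divide $n$.

If the weights are fourth roots of unity, then $A^4=D^4=I$. So $M$ is the
product of $A^2$ and $A^{-1}D^2A$, each of which has square $I$, and
$A^2MA^{-2}=M^{-1}$. On the other hand $M^2=(DMD)^2$ commutes with $A$, by
Lemma~\ref{commute}. Hence $M^4=I$. Now $|\Omega|v_\Omega$ is the sum of an odd
number of fourth roots of unity. It is congruent to $1$ modulo $1+i$, and so it
cannot be zero.
\eop

An association scheme is {\sl primitive} if the only equivalence relations that
are unions of its classes are equality and the universal relation. We call a
spin model $W$ primitive if the scheme of $\mathcal{N}_W$ is primitive.

\begin{corollary}
\label{primitive}
Let $W$ be a primitive symmetric spin model whose order $n>1$ is odd or a power
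of two. Suppose the ratios $W_{x,y}/W_{x,x}$ are all fourth roots of unity, or
are all sixth roots of unity. Then either $n\le3$, or $W$ is a multiple of a
real Hadamard matrix.
\end{corollary}
\pf
If $n$ is odd, then Corollary~\ref{twoweight} applies, and $\mathcal{N}_W$ is
spanned by the translations of the group. Primitivity forces $n$ to be prime.
The values of $q$ away from $0$ are then primitive $n$-th roots of unity, so
$n=3$.

Let $n=2^m>2$, and rescale $W$ to have diagonal entries one. The matrix
$R=W^{(2)}\bigl(W^{(2)}\bigr)^{(-)}$ lies in $\mathcal{N}_W$, and rows $x$ and
$y$ of $W^{(2)}$ are proportional exactly when $|R_{x,y}|=n$. So proportionality
of rows is a union of classes of the scheme. By Theorem~\ref{rows}, it is the
universal relation. Hence $W^{(2)}=ss^T$ for a vector $s$ with entries $\pm1$.
The equivalence relation $s_x=s_y$ is also a union of classes, and it is not
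equality because $n>2$. So every entry of $W^{(2)}$ is one.
\eop

\section{Open Problems}
\label{open}

The Potts models of order at least five are not of Butson type and are not
Gaussian, so that hypothesis cannot be dropped from Theorem~\ref{main}. We have
not shown that it can be weakened to the condition that all entries of $B$ have
the same modulus. The Diagonal Lemma remains valid there, but
Section~\ref{roots} needs roots of unity.

In even order, Theorem~\ref{main} tells us that $B\circ B$ is singular for every
pair of Butson type. We ask whether it must always have two proportional rows.
Theorem~\ref{rows} proves this in a special case. The obstacle in general is
that the size of the level set $\Omega$ may share an odd prime factor with $n$,
and that we can exclude $v_\Omega=0$ only for weights of small order.

\end{document}
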